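\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\CP}{\mathrm{CP}}
\newcommand{\cCP}{\mathcal{CP}}
\newcommand{\V}{\mathrm{V}}

\begin{document}

\title[Cuntz comparison in stable rank one]{A short proof of the Cuntz comparison theorem for rings with stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ara, Perera and Quingles proved that, for countably generated projective modules over a ring with stable rank one, Cuntz subequivalence means pure embeddability and Cuntz equivalence means isomorphism. We give a short proof of their theorem, including the non-unital case and the description of the auxiliary relation $\prec$. It consists of one lemma on finite-rank perturbations of the identity, derived directly from the definition of stable rank one, and a back-and-forth argument on finite tuples.
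\end{abstract}

\maketitle

\section{Introduction}

Countably generated projective modules over a ring $R$ can be compared one finite piece at a time. Following Antoine, Ara, Bosa, Perera and Vilalta \cite{AABPV}, one writes $P\precsim Q$ when the inclusion of each finitely generated submodule of $P$ factors through $Q$, and $P\sim Q$ when $P\precsim Q\precsim P$. The stronger relation $P\prec Q$ asks that all these submodules be sent into a single finitely generated submodule of $Q$. The $\sim$-classes form the Cuntz semigroup $\CP(R)$, a quotient of the monoid $\V^*(R)$ of isomorphism classes. A basic question is when the local factorizations can be assembled into one global map.

For Hilbert modules over a C*-algebra, Coward, Elliott and Ivanescu showed that stable rank one is enough \cite[Theorem 3]{CEI}. On the algebraic side, unit-regular rings and unital semilocal rings were treated in \cite{AABPV}. The general result is due to Ara, Perera and Quingles \cite[Theorem 4.9]{APQ}, and our purpose is to give a simpler proof of it.

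\begin{thmintro}[cf.~\ref{thm:main}]\label{thm:A}
Suppose that $R$ is a ring with stable rank one, unital or not. For countably generated projective modules $P$ and $Q$ over $R$, the following hold.
\begin{enumerate}[label=\rm{(\roman*)}]
\item $P\prec Q$ exactly when $P$ has a pure embedding into $Q$ whose image lies in a finitely generated submodule.
\item $P\precsim Q$ exactly when $P$ has a pure embedding into $Q$.
\item $P\sim Q$ exactly when $P\cong Q$.
\end{enumerate}
\end{thmintro}

In particular, the quotient map $\V^*(R)\to\CP(R)$ is bijective for such rings. Quingles has since used the theorem to match projective modules with Hilbert modules over C*-algebras of stable rank one \cite[Corollary 6.5]{Q}.

The proof in \cite{APQ}, the only one we know of, has two stages. The first shows that the finite-rank endomorphisms of a countably generated projective module form a ring with stable rank one. It realizes that ring as a corner of a ring of infinite matrices. The second develops compact containment of submodules and corrects partially defined maps along compactly increasing chains, with a separate intertwining construction for (iii).

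We replace the first stage by a short induction on the number of rank-one terms of a map (Lemma~\ref{lma:perturb}). This requires no permanence theorem for stable rank, whether for matrix rings, corners or one-sided ideals. In place of the second stage, we call a finite tuple in $P$ and a finite tuple in $Q$ \emph{linked} if each is the image of the other under a homomorphism defined on the whole module. When $P\precsim Q$, linked tuples can be lengthened by any element of $P$ while keeping all earlier entries (Proposition~\ref{prp:extend}). Thus compact containment, chains of submodules and reindexing are not needed. Since being linked is symmetric, the same proposition proves all three statements. The only facts we quote are the dual basis lemma and the description of purity by linear equations.

Several ingredients come from earlier work. The plan of correcting each new local map by an automorphism is that of \cite{CEI} and \cite{APQ}. The endomorphisms used in Proposition~\ref{prp:extend} are variants of those in \cite[Lemma 4.5]{APQ}, and the idea of carrying a submodule $Y$ through the construction, so as to obtain (i) and (ii) together, is also from \cite{APQ}. Behind these corrections lies the classical fact that, in stable rank one, elements generating the same left ideal differ by a unit; see Canfell \cite{Canfell} for module versions. Lemma~\ref{lma:perturb} does the job of \cite[Proposition 3.11]{APQ}, and for free modules of finite rank it recovers Vaserstein's theorem on matrix rings \cite{Vas71,Vas84}. Its last step is Jacobson's lemma, whose connection with stable rank one is studied in \cite{KL}. Finally, back and forth is the standard method of model theory, in whose language linked tuples of projective modules are those with the same pp-type (compare \cite{Prest}). No model theory is used below.

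Section 2 fixes definitions and notation. Section 3 contains the perturbation lemma, and Section 4 the extension of linked tuples and the proof of Theorem~\ref{thm:A}.

\section{Preliminaries}

We use the definitions of \cite{APQ}. Throughout, $R$ is an associative ring and $S=\mathbb Z\oplus R$ is its Dorroh unitization. Modules are unital right $S$-modules unless stated otherwise. If $R$ has a unit, the notions below are the usual ones, and one may read $S=R$ everywhere.

\begin{pgr}[Stable rank one]\label{pgr:sr}
The ring $R$ has \emph{stable rank one} if, for all $s\in 1+R$ and $c\in S$ with $Ss+Sc=S$, there is $t\in S$ such that $s+tc$ is a unit of $S$.
\end{pgr}

\begin{pgr}[Cuntz comparison]\label{pgr:cuntz}
By countably generated projective modules over $R$ we mean the members of $\cCP(R)$, the class of countably generated projective $S$-modules $P$ with $P=PR$.

Let $P,Q\in\cCP(R)$ and let $Y$ be a submodule of $Q$. We write $P\precsim_Y Q$ if each finitely generated submodule $X\subseteq P$ admits homomorphisms $\phi\colon X\to Y$ and $\psi\colon Q\to P$ with $\psi\phi(x)=x$ for all $x\in X$. Then $P\precsim Q$ means $P\precsim_Q Q$, and $P\prec Q$ means that $P\precsim_Y Q$ for some finitely generated $Y$. As above, $P\sim Q$ means $P\precsim Q\precsim P$.
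\end{pgr}

\begin{pgr}[Maps of finite rank]\label{pgr:rank}
For a module $P$, let $P^*=\mathrm{Hom}_S(P,S)$, a left $S$-module. If $P=PR$, then every element of $P^*$ takes its values in $R$. Given $\rho\in P^*$ and an element $y$ of a module $Q$, we write $y\rho$ for the map $p\mapsto y\rho(p)$ from $P$ to $Q$. For submodules $Y\subseteq Q$ and $N\subseteq P^*$, we write $YN$ for the group of finite sums of maps $y\nu$ with $y\in Y$ and $\nu\in N$.

If $P$ is projective, the dual basis lemma says that every finite subset of $P$ is fixed pointwise by some $\theta=\sum_j e_j\sigma_j\in PP^*$.
\end{pgr}

\begin{pgr}[Pure submodules]\label{pgr:pure}
A submodule $M\subseteq Q$ is \emph{pure} if the inclusion stays injective after tensoring with any left module. Equivalently, every finite system $\sum_j z_js_{ji}=m_i$, with $s_{ji}\in S$ and $m_i\in M$, that has a solution in $Q$ has one in $M$ \cite[Theorem 4.89]{Lam}. For projective $Q$, it is well known that this amounts to the following:
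\begin{equation}\label{eq:pure}
\text{each finite subset of $M$ is fixed pointwise by a homomorphism $Q\to M$.}
\end{equation}
Indeed, a homomorphism $Q\to M$ fixing the $m_i$ carries solutions in $Q$ to solutions in $M$. Conversely, let $M$ be pure, and let $\sum_j e_j\sigma_j\in QQ^*$ fix $m_1,\dots,m_n\in M$. The system $\sum_j z_j\sigma_j(m_i)=m_i$ has the solution $(e_j)$, hence a solution $(e_j')$ in $M$. Then $\sum_j e_j'\sigma_j\colon Q\to M$ fixes every $m_i$.
\end{pgr}

\section{Finite-rank perturbations of the identity}

The lemma in this section is the only place where stable rank one is applied. Its proof handles one rank-one term at a time.

\begin{lma}\label{lma:perturb}
Let $R$ have stable rank one, let $Q=QR$ be a module, and let $Y\subseteq Q$ and $N\subseteq Q^*$ be submodules. If $a\in 1+YQ^*$ satisfies $Q^*a+N=Q^*$, then the coset $a+YN$ contains an automorphism of $Q$.
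\end{lma}

\begin{proof}
Write $a=1+\sum_{i=1}^n y_i\rho_i$ with $y_i\in Y$ and $\rho_i\in Q^*$. We use induction on $n$, for all $N$ at once. If $n=0$, then $a=1$ is an automorphism.

Let $n\geq 1$, and put $\rho=\rho_n$ and $a'=a-y_n\rho$. Since $Q^*a\subseteq Q^*a'+S\rho$, the induction hypothesis applies to $a'$ and $N+S\rho$. It gives an automorphism
\[
v\in a'+Y(N+S\rho)=a+YN+\{y\rho : y\in Y\}.
\]
Thus the coset $a+YN$ contains an element $a_1=v+y\rho$ with $y\in Y$. Composing a functional with a map in $YN$ gives an element of $N$, so we still have $Q^*a_1+N=Q^*$. Write
\[
\rho=\lambda a_1+\nu,\qquad \lambda\in Q^*,\ \nu\in N.
\]
Put $w=v^{-1}(y)$ and $s=1+\rho(w)\in 1+R$. Then $a_1(w)=ys$, so evaluating the last equation at $w$ gives $s-1=\lambda(y)s+\nu(w)$. Hence $Ss+S\nu(w)=S$, and there is $t\in S$ such that $r=s+t\nu(w)$ is a unit.

The functional $\mu=\rho+t\nu$ satisfies $1+\mu(w)=r$. Therefore $1+w\mu$ is an automorphism of $Q$, with inverse $1-wr^{-1}\mu$. The required automorphism is
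\[
v(1+w\mu)=v+y\rho+yt\nu=a_1+yt\nu\in a+YN.\qedhere
\]
\end{proof}

\section{Linked tuples and Cuntz comparison}

We now build the embeddings and isomorphisms of Theorem~\ref{thm:A} one generator at a time.

\begin{pgr}[Linked tuples]\label{pgr:linked}
Tuples $(p_1,\dots,p_n)$ in $P$ and $(q_1,\dots,q_n)$ in $Q$ are \emph{linked} if there are homomorphisms $f\colon P\to Q$ and $g\colon Q\to P$ with
\[
f(p_i)=q_i\quad\text{and}\quad g(q_i)=p_i\qquad(1\leq i\leq n).
\]
This condition is symmetric in $P$ and $Q$. If $f$ can be chosen with values in a submodule $Y\subseteq Q$, we say that the tuples are \emph{linked over $Y$}. The empty tuples are linked over every $Y$, by the zero maps.
\end{pgr}

\begin{prp}\label{prp:extend}
Let $R$ have stable rank one, and let $P,Q\in\cCP(R)$ satisfy $P\precsim_Y Q$. Suppose that $(p_1,\dots,p_n)$ and $(q_1,\dots,q_n)$ are linked over $Y$. Then for every $p_{n+1}\in P$ there is $q_{n+1}\in Y$ such that $(p_1,\dots,p_{n+1})$ and $(q_1,\dots,q_{n+1})$ are linked over $Y$.
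\end{prp}

\begin{proof}
Let $(f,g)$ link the given tuples over $Y$. Choose $\theta=\sum_j e_j\sigma_j\in PP^*$ fixing $p_1,\dots,p_{n+1}$, and take $\phi$ and $\psi$ as in \ref{pgr:cuntz} for $X=\sum_j e_jS$. Put $f'=\phi\theta\in YP^*$ and $q_i'=f'(p_i)$. As $\psi f'=\theta$, we have $\psi(q_i')=p_i$ for $i\leq n+1$.

It is enough to find an automorphism $u$ of $Q$ with $u(Y)\subseteq Y$ and $u(q_i')=q_i$ for $i\leq n$. Indeed, with $q_{n+1}=u(q_{n+1}')$, the pair $(uf',\psi u^{-1})$ then links the longer tuples over $Y$.

Consider the endomorphisms
\[
a=1+(f\theta-f')\psi\in 1+YQ^*\qquad\text{and}\qquad b=f'g
\]
of $Q$. For $i\leq n$ they satisfy $a(q_i')=q_i$ and $b(q_i)=q_i'$. Let $N\subseteq Q^*$ consist of the functionals vanishing on $q_1',\dots,q_n'$. For every $\lambda\in Q^*$ we have
\[
\lambda=(\lambda b)a+\lambda(1-ba)\in Q^*a+N.
\]
By Lemma~\ref{lma:perturb}, there is an automorphism $u\in a+YN$. It agrees with $a$ on $q_1',\dots,q_n'$, and $u(Y)\subseteq Y$ because $u-1$ has values in $Y$.
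\end{proof}

\begin{thm}[{Ara--Perera--Quingles \cite[Theorem 4.9]{APQ}}]\label{thm:main}
For any ring $R$ with stable rank one and any $P,Q\in\cCP(R)$, the following hold.
\begin{enumerate}[label=\rm{(\roman*)}]
\item $P\prec Q$ exactly when $P$ is isomorphic to a pure submodule of $Q$ that lies in a finitely generated submodule of $Q$.
\item $P\precsim Q$ exactly when $P$ is isomorphic to a pure submodule of $Q$.
\item $P\sim Q$ exactly when $P\cong Q$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) and (ii): Fix a submodule $Y\subseteq Q$. Both statements follow once we show that $P\precsim_Y Q$ if and only if $P$ is isomorphic to a pure submodule $M$ of $Q$ with $M\subseteq Y$. Given such an $M$, identify it with $P$. Then $P\precsim_Y Q$, since we may take $\phi$ to be the inclusion and obtain $\psi$ from \eqref{eq:pure}.

Conversely, assume $P\precsim_Y Q$, and let $p_1,p_2,\dots$ generate $P$. Starting from the empty tuples, Proposition~\ref{prp:extend} produces $q_1,q_2,\dots\in Y$ such that, for every $n$, the first $n$ terms of the two sequences are linked over $Y$ by some pair $(f_n,g_n)$. Applying $f_n$ and $g_n$ shows that, for $s_i\in S$,
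\begin{equation}\label{eq:relations}
\sum_{i=1}^n p_is_i=0\quad\Longleftrightarrow\quad\sum_{i=1}^n q_is_i=0.
\end{equation}
Hence $p_i\mapsto q_i$ defines an isomorphism $h$ from $P$ onto $M=\sum_i q_iS\subseteq Y$. The homomorphism $hg_n\colon Q\to M$ fixes $q_1,\dots,q_n$, so $M$ satisfies \eqref{eq:pure} and is pure.

(iii): Isomorphic modules are clearly Cuntz equivalent. Assume $P\sim Q$, and fix a generating sequence for each module. We again build sequences $(p_i)$ and $(q_i)$ with linked initial segments, now alternating sides. At step $2k-1$, let $p_{2k-1}$ be the $k$th generator of $P$, and obtain $q_{2k-1}$ from Proposition~\ref{prp:extend} applied to $P\precsim_Q Q$. At step $2k$, let $q_{2k}$ be the $k$th generator of $Q$, and obtain $p_{2k}$ from the same proposition applied to $Q\precsim_P P$. The resulting sequences generate $P$ and $Q$ and satisfy \eqref{eq:relations}. Thus $p_i\mapsto q_i$ defines an isomorphism $P\to Q$.
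\end{proof}

\begin{rmk}
The construction in (iii) may start from any pair of linked tuples. So, if $R$ has stable rank one and $P\sim Q$, a finite tuple in $P$ can be sent to a given tuple in $Q$ by an isomorphism if and only if the two tuples are linked.
\end{rmk}

\begin{thebibliography}{10}

\bibitem{AABPV}
R.~Antoine, P.~Ara, J.~Bosa, F.~Perera, and E.~Vilalta,
\emph{The Cuntz semigroup of a ring},
Selecta Math. (N.S.) \textbf{31} (2025), Paper No.~6.

\bibitem{APQ}
P.~Ara, F.~Perera, and G.~Quingles,
\emph{The Cuntz semigroup of rings with stable rank one},
preprint (2026), arXiv:2609.15670.

\bibitem{Canfell}
M.~J.~Canfell,
\emph{Completion of diagrams by automorphisms and Bass' first stable range condition},
J. Algebra \textbf{176} (1995), 480--503.

\bibitem{CEI}
K.~T.~Coward, G.~A.~Elliott, and C.~Ivanescu,
\emph{The Cuntz semigroup as an invariant for C*-algebras},
J. Reine Angew. Math. \textbf{623} (2008), 161--193.

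\bibitem{KL}
D.~Khurana and T.~Y.~Lam,
\emph{Ring elements of stable range one},
arXiv:2404.13251.

\bibitem{Lam}
T.~Y.~Lam,
\emph{Lectures on modules and rings},
Graduate Texts in Mathematics, vol.~189, Springer, New York, 1999.

\bibitem{Prest}
M.~Prest,
\emph{Strictly atomic modules in definable categories},
arXiv:2109.13750.

\bibitem{Q}
G.~Quingles,
\emph{The analytic and algebraic Cuntz semigroups of a C*-algebra agree},
preprint (2026), arXiv:2612.20964.

\bibitem{Vas71}
L.~N.~Vaserstein,
\emph{Stable rank of rings and dimensionality of topological spaces},
Funct. Anal. Appl. \textbf{5} (1971), 102--110.

\bibitem{Vas84}
L.~N.~Vaserstein,
\emph{Bass's first stable range condition},
J. Pure Appl. Algebra \textbf{34} (1984), 319--330.

\end{thebibliography}

\end{document}
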